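\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\pX}{\mathbf{p}_X}
\newcommand{\pY}{\mathbf{p}_Y}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\ps}{p_{\mathrm{sign}}}
\newcommand{\rNI}{\rho^\ast_{\mathrm{NI}}}
\newcommand{\rI}{\rho^\ast_{\mathrm{I}}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of the Minimax Rates for\\ Locally Private Two-Sample Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

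\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the minimax separation rates of Kent, Berrett and Yu for two-sample testing under local differential privacy. It covers discrete distributions and Sobolev densities, non-interactive and interactive mechanisms, and $L_p$-separation for every $p\in[1,2]$. All the upper bounds come from one sign test applied to one privacy mechanism, with interaction used only to share a random vector. All the lower bounds come from one finite family of distributions. In the non-interactive case this family carries a prior obtained by Gaussian reweighting, which removes the need for a spectral decomposition. The resulting bounds are slightly stronger than the original ones. For fixed error probabilities they match up to constants for Sobolev densities, and for interactive tests of discrete distributions.
\end{abstract}

\section{Introduction}

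\subsection{Background}
Local differential privacy (LDP) asks each individual to randomise their own datum before anyone else sees it. The idea goes back to \citet{Warner}, and its minimax theory was developed by \citet{DJW}. For testing problems, the cost of this constraint depends on whether individuals can coordinate. Goodness-of-fit testing of discrete distributions becomes easier with shared randomness \citep{ACT,ACFST} or with sequential interaction \citep{AJM,BB}. The analogous problems for smooth densities were studied by \citet{LLL} and \citet{DBB}.

For two samples, \citet{CS} found the optimal sample sizes for discrete distributions under $L_1$-separation, with and without shared randomness, at constant error probability. \citet{MKK} analysed non-interactive permutation tests under $L_2$-separation, for multinomials and for H\"older and Besov densities. The two main theorems of \citet[Theorems~5 and~6]{KBY} treat both models of interaction, all $p\in[1,2]$ and arbitrary error probabilities, first for multinomials and then for Sobolev densities.

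The proofs of these two theorems are long. The upper bounds use a different procedure in each of the four settings. They rely on exponential inequalities for permuted $U$-statistics, negative association, a Berry--Esseen bound and a search over truncation levels. The discrete lower bounds partly rest on \citet{BB}, and the continuous ones need the eigenfunctions of an operator attached to the mechanism, together with chaining. Our purpose is to prove both theorems in full without these tools.

\subsection{Contributions}
The proof has three ingredients.
\begin{enumerate}
\item \emph{One test.} Each individual releases a random sign vector or its negative. We split the data into blocks, compute one inner product per block, and keep only its sign. The two models differ only in whether the random vector is drawn per individual or per block. Power follows from moments of order at most four.

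\item \emph{One family of alternatives.} Both lower bounds depend on the mechanism only through the trace of one matrix. For the non-interactive bound we need a prior that avoids the informative directions of this matrix while remaining inside a cube. Lemma~\ref{lem:prior} writes one down explicitly. To our knowledge this construction is new in testing, and it is the main simplification.

\item \emph{Two reductions.} Sobolev densities need no separate statistical argument. Histogram binning transfers the upper bounds, and a randomised map from symbols to points transfers the lower bounds.
\end{enumerate}
Table~\ref{tab} lists the results, and we credit the earlier ideas behind each ingredient where it is introduced. We reprove the minimax theorems using a different permutation test from those of \citet{KBY}. We do not reprove their auxiliary theorem on permuted $U$-statistics or their extension to unknown smoothness.

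\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llcc}
\hline\hline
Data & Mechanism & Lower bound & Upper bound\\ \hline
Discrete & Non-interactive & $d^{1/p-1/4}N^{-1/2}\wedge d^{1/p-1}$ & $d^{1/p-1/4}(\Lambda/N)^{1/2}$\\
Discrete & Interactive & $(d\wedge N)^{1/p-1/2}N^{-1/2}$ & $(d\wedge N)^{1/p-1/2}(\Lambda/N)^{1/2}$\\
Sobolev & Non-interactive & $N^{-2s/(4s+3d)}$ & $(\Lambda/N)^{2s/(4s+3d)}$\\
Sobolev & Interactive & $N^{-2s/(4s+2d)}$ & $(\Lambda/N)^{2s/(4s+2d)}$\\ \hline
\end{tabular}
\caption{Bounds on the $L_p$-separation radii, up to constants, with $N$ and $\Lambda$ as in \eqref{eq:notation}.}\label{tab}
\end{table}

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$ and $a\wedge b=\min(a,b)$, and set $\sgn(0)=0$. Throughout, the sample sizes satisfy $n_1\le n_2$, the privacy level is $\varepsilon\in(0,1]$, and the error probabilities $\alpha,\beta>0$ satisfy $\alpha+\beta\le1/2$. These are the conventions of \citet{KBY}. Put
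\begin{equation}\label{eq:notation}
N=n_1\varepsilon^2,\qquad \Lambda=\log\frac1{\alpha\beta}>1,\qquad
\gamma=\begin{cases}3/4&\text{in the non-interactive model},\\ 1/2&\text{in the interactive model}.\end{cases}
\end{equation}
Besides the inequalities of Chebyshev, H\"older and Jensen, we use only the following textbook facts.
\begin{itemize}
\item Hoeffding: each tail of a centred sum of $K$ independent $[-1,1]$-valued variables has probability at most $e^{-t^2/(2K)}$ beyond $t\geq0$.
\item Paley--Zygmund: if $V\ge0$ and $0<\E V^2<\infty$, then $\Pb(V\ge\E V/4)\ge\frac9{16}(\E V)^2/\E V^2$.
\item Pinsker and Cauchy--Schwarz: $\mathrm{TV}\le(\mathrm{KL}/2)^{1/2}$ and $\mathrm{TV}\le(\chi^2)^{1/2}/2$.
\item Poincar\'e: a smooth function $u$ with average $\bar u$ on a cube of side $h$ satisfies $\|u-\bar u\|_2\le(h/\pi)\|\nabla u\|_2$ on that cube.
\end{itemize}

\section{Problem Setup}

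\subsection{Local Differential Privacy with Two Samples}
Let $X_1,\dots,X_{n_1}\sim P_X$ and $Y_1,\dots,Y_{n_2}\sim P_Y$ be independent. In round $i$, the holders of $X_i$ and $Y_i$ independently release views $Z_i$ and $W_i$, and after round $n_1$ only $W_i$ is released. Each view is drawn from a Markov kernel $Q(\cdot\mid x,\mathrm{past})$, which may differ between individuals. Here $x$ is the individual's datum and `past' denotes the views from earlier rounds. The mechanism is \emph{interactive} $\varepsilon$-LDP if each kernel satisfies
\[
Q(E\mid x,\mathrm{past})\le e^{\varepsilon}\,Q(E\mid x',\mathrm{past})
\]
for all events $E$, all data $x,x'$ and every past. It is \emph{non-interactive} if, in addition, no kernel depends on the past. Averaging kernels over data-independent randomness preserves this inequality.

\subsection{Locally Differentially Private Two-Sample Testing}
For a class $\mathcal P$ containing $P_X$ and $P_Y$, we test
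\[
\mathrm H_0:P_X=P_Y\qquad\text{against}\qquad \mathrm H_1:\|P_X-P_Y\|_p\ge\rho,
\]
where the norm is that of the probability vectors or densities. A test $\phi$ is a $\{0,1\}$-valued function of the views. It has level $\alpha$ if $\Pb(\phi=1)\le\alpha$ throughout $\mathrm H_0$. The minimax separation radius is
\[
\rho^\ast=\inf\Big\{\rho>0:\ \inf_{Q}\ \inf_{\phi\text{ of level }\alpha}\ \sup_{\mathrm H_1}\ \Pb(\phi=0)\le\beta\Big\},
\]
with an empty supremum equal to zero. We write $\rNI$ or $\rI$ according to whether $Q$ ranges over non-interactive or interactive $\varepsilon$-LDP mechanisms.

\section{Bounds on Separation Radii}\label{sec:general}

\subsection{Upper Bounds on Separation Radii}
We calibrate by the classical sign test. Given $S_1,\dots,S_K\in\{-1,0,1\}$, its $p$-value is
\begin{equation}\label{eq:pval}
\ps=2^{-K}\,\Big|\Big\{\eta\in\{-1,1\}^K:\ \sum_{k=1}^K\eta_kS_k\ge\sum_{k=1}^KS_k\Big\}\Big|.
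\end{equation}

\begin{proposition}\label{prop:sign}
Let $K=\lceil2^{11}\Lambda\rceil$ and let $S_1,\dots,S_K$ be i.i.d.

(i) If $S_1$ is symmetric, then $\Pb(\ps\le\alpha)\le\alpha$.

(ii) If $\E S_1\ge3/64$, then $\Pb(\ps>\alpha)\le\beta$.
\end{proposition}

The proof is in Appendix~\ref{app:criteria}. This is the usual amplification of a weak test by repetition. It accounts for all the dependence on $\alpha$ and $\beta$, so no tail bound for a test statistic will be needed.

\subsection{Lower Bounds on Separation Radii}
For $m\ge1$ and $\theta\in[-1,1]^m$, define the distribution of \citet{Paninski} on $\mathcal X_m=[m]\times\{-1,1\}$, together with a set of well-separated parameters:
\[
P_\theta(j,\pm1)=\frac{1\pm\theta_j}{2m},\qquad
\Theta_m=\{\theta\in[-1,1]^m:\|\theta\|_1\ge m/24\}.
\]
Every lower bound in this paper is a consequence of the next result.

\begin{proposition}\label{prop:lower}
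In either model, let $0<\delta\le\frac12(1\wedge m^\gamma N^{-1/2})$. Take any $\varepsilon$-LDP mechanism on $\mathcal X_m$, and any test that rejects with probability at most $\alpha$ when $(P_X,P_Y)=(P_0,P_0)$. Then, for some $\theta\in\Theta_m$, its type-II error at $(P_{\delta\theta},P_0)$ is at least $\beta+1/100$.
\end{proposition}

The proof is in Appendix~\ref{app:lower}. Its interactive half is a simple form of the Kullback--Leibler argument of \citet{BB}; see also \citet{DJW} and \citet{AJM}. Its non-interactive half uses the following prior.

\begin{lemma}\label{lem:prior}
Let $G$ be a positive semi-definite $m\times m$ matrix with $\tr G\le m^{1/2}$. There is a distribution on $\Theta_m$ such that two independent draws $\theta,\theta'$ from it satisfy
\[
\E\exp(\theta^TG\theta')\le\tfrac{16}9e^{1/12}<1.94 .
\]
\end{lemma}

The idea of adapting the prior to the mechanism is due to \citet{ACT}. It is also used by \citet{BB}, \citet{LLL}, \citet{KBY} and \citet{KR26}. These works build the prior from eigenvectors or singular vectors determined by the mechanism. Such vectors need not respect coordinate-wise constraints, so further work is needed to show that the alternatives are distributions, or that they are separated in $L_1$. We instead reweight a fixed distribution on the cube by a Gaussian factor, so that every draw is valid. Its Laplace transform is bounded by the positive-definiteness argument that \citet{Ban} used for Gaussian measures on lattices; see also \citet{MP}.

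\section{Discrete Case}
Let $\mathcal P$ consist of all distributions on $[d]$, where $d\ge2$, and write $\pX,\pY$ for the two probability vectors.

\begin{theorem}\label{thm:disc}
There are absolute constants $c,C>0$ such that the following hold for all $p\in[1,2]$.

(i) If $n_1\ge C\Lambda$, then
\[
c\,\Big(\frac{d^{1/p-1/4}}{N^{1/2}}\wedge d^{1/p-1}\Big)\le\rNI\le C\,d^{1/p-1/4}\Big(\frac\Lambda N\Big)^{1/2}.
\]

(ii) If $N\ge C\Lambda$, then
\[
c\,\frac{(d\wedge N)^{1/p-1/2}}{N^{1/2}}\le\rI\le C\,(d\wedge N)^{1/p-1/2}\Big(\frac\Lambda N\Big)^{1/2}.
\]
\end{theorem}

The lower bounds are proved in Appendix~\ref{app:disclower} and the upper bounds in Appendix~\ref{app:discupper}.

\begin{remark}[Comparison with \citealp{KBY}]
Theorem~\ref{thm:disc} implies their Theorem~5, under the same hypotheses. In (i), they have $\Lambda^2$ in place of $\Lambda^{1/2}$, and $d^{1/p-1}/(\log d)^{1/2}$ in place of $d^{1/p-1}$. In (ii), their upper bound is $d^{1/p-1/2}N^{-1/2}\{\log^2(1/\beta)+\Lambda^{1/2}\}$. Their lower bound is $d^{1/p-1/2}N^{-1/2}\wedge a_p$, where $a_1=a_2=1$ and $a_p=d^{1/p-1}$ otherwise. Ours equals the first term of this minimum when $d\le N$ or $p=2$. In the remaining cases it equals $N^{1/p-1}\ge a_p$. Part (ii) also closes the gap that they leave open for $1<p<2$.
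\end{remark}

\begin{remark}[Comparison with \citealp{CS}]
For $p=1$ and constant $\alpha,\beta$, these rates are known from \citet{CS}, combined with the lower bounds of \citet{ACT} and \citet{AJM}. That route uses Hadamard response, a closeness test for product distributions and domain compression. The procedure below needs none of these.
\end{remark}

\subsection{Testing Procedure (Non-Interactive)}\label{sec:ni}
Given a vector $\xi\in\{-1,1\}^d$, an individual holding $x\in[d]$ draws a fresh sign $\sigma$ and releases
\begin{equation}\label{eq:mech}
\sigma\,\xi_x\,\xi,\qquad\text{where}\quad\Pb(\sigma=1)=1-\Pb(\sigma=-1)=\frac{e^\varepsilon}{1+e^\varepsilon}.
\end{equation}
For fixed $\xi$ this is randomised response on $\{\xi,-\xi\}$, so it is $\varepsilon$-LDP. Let $K$ be as in Proposition~\ref{prop:sign} and put $b=\lfloor(n_1-1)/(2K)\rfloor$.
\begin{enumerate}
\item From the indices $2,\dots,n_1$, form $K$ disjoint blocks, each made of two halves of size $b$. Individuals outside the blocks release a constant.
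\item Each individual in a block, from either sample, draws their own uniform $\xi$ and applies \eqref{eq:mech}.
\item Let $A_k$ and $A_k'$ be the averages of $Z_i-W_i$ over the two halves of block $k$, and set $S_k=\sgn\langle A_k,A_k'\rangle$.
\item Reject if the $p$-value \eqref{eq:pval} is at most $\alpha$.
\end{enumerate}
Exchanging every $Z_i$ with $W_i$ in the first half of block $k$ changes the sign of $S_k$. Hence this is the exact permutation test for the group generated by these $K$ exchanges.

Step~2 is a form of binary local hashing \citep{Wang}. Inner products of independent sample means are a familiar device in mean testing \citep{DKP,KRam}.

\subsection{Testing Procedure (Interactive)}\label{sec:int}
Only Step~2 changes. The holder of $X_1$ ignores their datum and releases independent uniform vectors $\xi^{(1)},\dots,\xi^{(K)}\in\{-1,1\}^d$. Everyone in block $k$ then applies \eqref{eq:mech} with $\xi=\xi^{(k)}$. This is an interactive $\varepsilon$-LDP mechanism. In effect it is the random-subset mechanism of \citet{ACFST}, whose fourth-moment argument we also borrow.

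\begin{proposition}\label{prop:upper}
Suppose that $n_1\ge4K$. Both tests have level $\alpha$. For an absolute constant $C_0$, each has type-II error at most $\beta$ whenever
\[
\|\pX-\pY\|_2\ge C_0\,d^{\gamma-1/2}(\Lambda/N)^{1/2}.
\]
\end{proposition}

The proof is in Appendix~\ref{app:discupper}. Sharing $\xi$ confines the noise in a block to a single direction, and this is what removes the factor $d^{1/4}$.

\section{Continuous Case}
Let $\varphi_0=1$, $\varphi_{2j-1}(x)=2^{1/2}\sin(2\pi jx)$ and $\varphi_{2j}(x)=2^{1/2}\cos(2\pi jx)$ for $j\ge1$. For $\bl\in\{0,1,\dots\}^d$, put $\varphi_\bl(x)=\prod_{j=1}^d\varphi_{l_j}(x_j)$. Given $s,r>0$, the class $\mathcal P$ now consists of the densities $f\in L_2([0,1]^d)$ with $|f|_s\le r$, where
\[
|f|_s^2=\sum_\bl\|\bl\|_2^{2s}\langle f,\varphi_\bl\rangle^2 .
\]
This is the Sobolev class of \citet{KBY}. We will use the fact that $\varphi_\bl$ is an eigenfunction of the Laplacian $\Delta$:
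\begin{equation}\label{eq:eig}
-\Delta\varphi_\bl=\lambda_\bl\varphi_\bl,\qquad
\|\bl\|_2^2\le\lambda_\bl=4\pi^2\sum_{j=1}^d\lceil l_j/2\rceil^2\le4\pi^2\|\bl\|_2^2 .
\end{equation}

\begin{theorem}\label{thm:cont}
Let $p\in[1,2]$ and suppose that $N\ge C\Lambda$, where $C$ is a sufficiently large absolute constant. There are $c',C'>0$, depending only on $r,s$ and $d$, such that
\begin{align*}
\text{(i)}\qquad&c'N^{-2s/(4s+3d)}\le\rNI\le C'(\Lambda/N)^{2s/(4s+3d)},\\
\text{(ii)}\qquad&c'N^{-2s/(4s+2d)}\le\rI\le C'(\Lambda/N)^{2s/(4s+2d)}.
\end{align*}
\end{theorem}

The lower bounds are proved in Appendix~\ref{app:contlower} and the upper bounds in Appendix~\ref{app:contupper}.

\begin{remark}[Comparison with \citealp{KBY}]
Theorem~\ref{thm:cont} implies their Theorem~6. Both of their lower bounds carry an extra factor $1/\log N$. In place of $\Lambda$, their upper bounds have $\Lambda^2$ in (i) and $\{\Lambda\log(n_2/\beta)\}^2$ in (ii). A non-interactive lower bound with no logarithmic loss was recently given by \citet{KR26}, for univariate Besov classes under $L_2$-separation.
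\end{remark}

\subsection{Testing Procedure (Both Models)}\label{sec:bin}
\begin{enumerate}
\item Partition $[0,1]^d$ into $M^d$ cubes of side $1/M$, where $M=\lceil(N/\Lambda)^{1/(2s+2\gamma d)}\rceil$.
\item Each individual replaces their datum by the label of its cube.
\item Apply the procedure of Section~\ref{sec:ni} or Section~\ref{sec:int} to the labels.
\end{enumerate}
Let $\Pi_M$ be the orthogonal projection that averages a function over each cube. Histograms approximate smooth functions poorly when $s>1$. For testing, however, it is enough that they retain a fixed fraction of the norm.

\begin{lemma}\label{lem:bin}
For every $g\in L_2([0,1]^d)$ and $M\ge1$, we have $\|g\|_2\le2\|\Pi_Mg\|_2+2(4/M)^s|g|_s$.
\end{lemma}

For H\"older classes, inequalities of this type are due to \citet{Ingster} and \citet{APS}. Binning is applied under local privacy by \citet{MKK}, and under central privacy by \citet{Kim26}. The Sobolev version is proved in Appendix~\ref{app:contupper}.

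\section{Conclusion}
The rates of \citet{KBY} follow from two statements about finite alphabets, Propositions~\ref{prop:lower} and~\ref{prop:upper}. For the upper bounds, interaction is needed only to distribute random vectors.

Our test was chosen for ease of analysis. It uses many blocks and at most $n_1$ observations from the larger sample, so we do not suggest it as a practical replacement for theirs. We have not determined the optimal dependence on $\alpha$ and $\beta$. The non-interactive discrete bounds also still fail to match when $p>1$ and $N$ is of smaller order than $d^{3/2}$.

\appendix
\section*{Appendices}
Appendix~\ref{app:criteria} treats the sign test and Appendix~\ref{app:lower} contains all the lower bounds. The discrete and continuous upper bounds follow in Appendices~\ref{app:discupper} and~\ref{app:contupper}.

\section{Separation Criteria}\label{app:criteria}
\begin{proof}[Proof of Proposition~\ref{prop:sign}]
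Write $S=\sum_kS_k$, and let $\eta$ be uniform on $\{-1,1\}^K$.

(i) Given $|S_1|,\dots,|S_K|$, the sum $S$ has the law of $\sum_k\eta_k|S_k|$. Moreover, $\ps$ is the upper tail function of this law evaluated at $S$. Hence $\Pb(\ps\le\alpha)\le\alpha$.

(ii) By Hoeffding's inequality in $\eta$, we have $\ps\le\alpha$ whenever $S\ge\{2K\log(1/\alpha)\}^{1/2}$. The choice of $K$ gives
\[
\E S\ge 3K/64\ge2(K\Lambda)^{1/2}\ge\{2K\log(1/\alpha)\}^{1/2}+\{2K\log(1/\beta)\}^{1/2}.
\]
Hoeffding's inequality for $S$ completes the proof.
\end{proof}

\section{Lower Bounds}\label{app:lower}

\subsection{Proof of Lemma~\ref{lem:prior}}
Put $H=m^{1/2}G$, so that $\tr H\le m$, and let $w(u)=\exp(-u^THu/2)$. Let $U$ be the difference of two independent uniform points of $[0,1]^m$. Then $U\in[-1,1]^m$ has density at most $1$, mean zero and covariance $I/6$. Its characteristic function $\Psi$ is a squared modulus, so $\Psi\geq0$. By Jensen's inequality,
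\[
\zeta:=\E w(U)\ge e^{-\tr H/12}\ge e^{-m/12}.
\]
Let $\nu$ be the law of $U$ reweighted by $w/\zeta$. Our prior is $\nu$ conditioned on $\Theta_m$.

\medskip\noindent\textbf{Step 1 (Separation).}
The density of $\nu$ is at most $e^{m/12}$. The $L_1$-ball of radius $m/24$ has volume $(m/12)^m/m!\le(e/12)^m$. Therefore
\[
1-\nu(\Theta_m)\le(e^{13/12}/12)^m\le1/4 .
\]

\noindent\textbf{Step 2 (Laplace transform).}
We can write $w(u)=\E e^{\mathrm i\langle\Gamma,u\rangle}$ with $\Gamma\sim\mathrm N(0,H)$. Since $\Psi\ge0$, every $v\in\mathbb R^m$ satisfies
\[
\E w(U-v)=\E\big[\Psi(\Gamma)e^{-\mathrm i\langle\Gamma,v\rangle}\big]\le\E\Psi(\Gamma)=\zeta .
\]
Completing the square gives $w(u)e^{u^THv}=w(u-v)/w(v)$, and hence $\int e^{u^THv}\diff\nu(u)\le1/w(v)$. Take $v=m^{-1/2}u'$, integrate over $u'$, and apply Jensen's inequality:
\[
\iint e^{u^TGu'}\diff\nu(u)\diff\nu(u')\le\int w^{-1/m}\diff\nu\le\Big(\int w^{-1}\diff\nu\Big)^{1/m}=\zeta^{-1/m}\le e^{1/12}.
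\]
By Step~1, conditioning both variables on $\Theta_m$ increases the left-hand side by a factor of at most $(4/3)^2$. \qed

\subsection{Proof of Proposition~\ref{prop:lower}}
Let $\Pb_\theta$ be the law of all the views when $(P_X,P_Y)=(P_{\delta\theta},P_0)$. It suffices to find a mixture of $\{\Pb_\theta:\theta\in\Theta_m\}$ within total variation distance $0.49$ of $\Pb_0$. The average type-II error is then at least $1-\alpha-0.49\ge\beta+1/100$.

\medskip\noindent\textbf{The likelihood ratio.}
For $i\in[n_1]$ and $x\in\mathcal X_m$, consider the law of $Z_i$ given $X_i=x$ and the past. Let $q_i(x)$ be its density with respect to the average of these laws over $x$, evaluated at $Z_i$.\footnote{Taking the Radon--Nikodym derivative on the joint space of the past and $Z_i$, with the past distributed as under $\Pb_0$, gives a jointly measurable version for any output spaces. The relations that follow hold $\Pb_0$-almost surely.} Then $\E_0q_i(x)=1$, and the $q_i(x)$ average to $1$ over $x$. Together with privacy, this gives
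\[
\max_xq_i(x)-\min_xq_i(x)\le(e^\varepsilon-1)\min_xq_i(x)\le2\varepsilon .
\]
Define $h_i\in\mathbb R^m$ by $h_{i,j}=\delta\{q_i(j,1)-q_i(j,-1)\}/(2m)$. The conditional law of each $W_i$ given the past does not depend on $\theta$, so
\begin{equation}\label{eq:lr}
\frac{\diff\Pb_\theta}{\diff\Pb_0}=\prod_{i=1}^{n_1}\big(1+\langle\theta,h_i\rangle\big),\qquad\E_0h_i=0,\qquad|h_{i,j}|\le\frac{\delta\varepsilon}m .
\end{equation}
In particular, $|\langle\theta,h_i\rangle|\le1/2$ on $[-1,1]^m$. The matrix $G=\sum_i\E_0[h_ih_i^T]$ is positive semi-definite, with
\[
\tr G\le N\delta^2/m\le m^{2\gamma-1}/4 .
\]

\noindent\textbf{Interactive mechanisms.}
Here $\tr G\le1/4$. Since $-\log(1+u)\le-u+u^2$ for $|u|\le1/2$, equation \eqref{eq:lr} gives $\mathrm{KL}(\Pb_0,\Pb_\theta)\le\theta^TG\theta$. The average of $\theta^TG\theta$ over $\{-1,1\}^m\subset\Theta_m$ is $\tr G$. Hence some $\theta\in\Theta_m$ has $\mathrm{TV}(\Pb_0,\Pb_\theta)\le8^{-1/2}<0.49$.

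\medskip\noindent\textbf{Non-interactive mechanisms.}
Here $\tr G\le m^{1/2}$, and $h_i$ is a function of $Z_i$ alone, so the $h_i$ are independent under $\Pb_0$. Let $\bar\Pb$ be the mixture under the prior of Lemma~\ref{lem:prior}. By \eqref{eq:lr} and the inequality $1+u\le e^u$,
\[
1+\chi^2(\bar\Pb,\Pb_0)=\E_{\theta,\theta'}\prod_{i=1}^{n_1}\big(1+\theta^T\E_0[h_ih_i^T]\theta'\big)\le\E_{\theta,\theta'}\exp(\theta^TG\theta')<1.94 .
\]
Thus $\mathrm{TV}(\bar\Pb,\Pb_0)\le0.94^{1/2}/2<0.49$. \qed

\subsection{Proof of the Lower Bounds in Theorem~\ref{thm:disc}}\label{app:disclower}
For an integer $1\le m\le d/2$, identify $\mathcal X_m$ with a subset of $[d]$. For $\theta\in\Theta_m$, H\"older's inequality gives
\[
\|P_{\delta\theta}-P_0\|_p\ge(2m)^{1/p-1}\,\delta\|\theta\|_1/m\ge m^{1/p-1}\delta/48 .
\]
Proposition~\ref{prop:lower}, with the largest admissible $\delta$, therefore yields
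\[
\rho^\ast\ge\tfrac1{96}\,m^{1/p-1}\big(1\wedge m^\gamma N^{-1/2}\big).
\]
For (i), take $m=\lfloor d/2\rfloor\ge d/3$. For (ii), take $m=\lfloor(d/2)\wedge N\rfloor\ge(d\wedge N)/3$. \qed

\subsection{Proof of the Lower Bounds in Theorem~\ref{thm:cont}}\label{app:contlower}
We use the classical bump construction, as in \citet{Ingster}, viewed as a Markov kernel. Fix a non-zero smooth function $\psi$, compactly supported in $(0,1)^d$, with $\int\psi=0$ and $|\psi|\le1$. Put $t=\lceil s/2\rceil$ and
\[
M=\lceil N^{1/(2s+2\gamma d)}\rceil,\qquad m=M^d,\qquad
\delta=\Big\{\frac12\wedge\frac r{(1+\|\Delta^t\psi\|_2^2)^{1/2}}\Big\}M^{-s}.
\]
This $\delta$ is admissible in Proposition~\ref{prop:lower}, because $M^{-s}\le1\wedge m^\gamma N^{-1/2}$. Partition $[0,1]^d$ into cubes $B_1,\dots,B_m$ of side $1/M$ with lower corners $x_1,\dots,x_m$, and let $\psi_j(x)=\psi(M(x-x_j))$.

\medskip\noindent\textbf{Step 1 (Reduction).}
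Send the symbol $(j,\pm1)$ to a random point with density $m(\mathbf 1_{B_j}\pm\psi_j)$. This sends $P_{\delta\theta}$ to the density $1+g_\theta$, where $g_\theta=\delta\sum_j\theta_j\psi_j$. Following this map by an $\varepsilon$-LDP mechanism on $[0,1]^d$ gives an $\varepsilon$-LDP mechanism on $\mathcal X_m$ in the same model. By Proposition~\ref{prop:lower}, every level-$\alpha$ test has type-II error at least $\beta+1/100$ at the pair of densities $(1+g_\theta,1)$, for some $\theta\in\Theta_m$.

\medskip\noindent\textbf{Step 2 (Smoothness).}
As $4t\ge2s$, \eqref{eq:eig} gives $\|\bl\|_2^{2s}\le M^{2s}(1+M^{-4t}\lambda_\bl^{2t})$. Integration by parts gives $\langle\Delta^tg_\theta,\varphi_\bl\rangle=(-\lambda_\bl)^t\langle g_\theta,\varphi_\bl\rangle$. Parseval's identity and the disjoint supports of the $\psi_j$ now show that
\[
|1+g_\theta|_s^2\le M^{2s}\big(\|g_\theta\|_2^2+M^{-4t}\|\Delta^tg_\theta\|_2^2\big)\le M^{2s}\delta^2\big(1+\|\Delta^t\psi\|_2^2\big)\le r^2 .
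\]
Hence $1+g_\theta\in\mathcal P$.

\medskip\noindent\textbf{Step 3 (Separation).}
We have $\|g_\theta\|_p\ge\|g_\theta\|_1=\delta\|\psi\|_1\|\theta\|_1/m\ge\delta\|\psi\|_1/24$. Since $M\le2N^{1/(2s+2\gamma d)}$, it follows that $\rho^\ast\ge c'N^{-s/(2s+2\gamma d)}$. The two values of $\gamma$ give (i) and (ii). \qed

\section{Upper Bounds -- Discrete}\label{app:discupper}

\subsection{Proof of Proposition~\ref{prop:upper}}
In both procedures the $S_k$ are i.i.d. Under $\mathrm H_0$, exchanging $Z_i$ and $W_i$ in the first half of block $1$ preserves the law of the views and negates $S_1$. So $S_1$ is symmetric, and the level is at most $\alpha$ by Proposition~\ref{prop:sign}(i).

For the power, let $\kappa=\E\sigma=\tanh(\varepsilon/2)\ge\varepsilon/3$ and $\mu=\kappa(\pX-\pY)$. Since $n_1\geq4K$, we have $b\ge n_1/(4K)$. Thus, for $C_0$ large enough,
\begin{equation}\label{eq:snr}
b\|\mu\|_2^2\ge\frac{N\|\pX-\pY\|_2^2}{36K}\ge32\,d^{2\gamma-1}.
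\end{equation}
By Proposition~\ref{prop:sign}(ii), it remains to show that $\E S_1\ge3/64$.

\medskip\noindent\textbf{Non-interactive method.}
Since $\E[\xi\xi^T]=I$, the views satisfy $\E Z_i=\kappa\pX$, $\E W_i=\kappa\pY$ and $\E[Z_iZ_i^T]=\E[W_iW_i^T]=I$. Hence $A_1$ and $A_1'$ are i.i.d., with mean $\mu$ and covariance $\Sigma\preceq(2/b)I$. Their inner product has mean $\|\mu\|_2^2$ and variance
\[
2\mu^T\Sigma\mu+\tr(\Sigma^2)\le4\|\mu\|_2^2/b+4d/b^2 .
\]
By Chebyshev's inequality and \eqref{eq:snr}, it is non-positive with probability at most $4/32+4/32^2<1/4$. Therefore $\E S_1\ge1/2$.

\medskip\noindent\textbf{Interactive method.}
Write $\xi=\xi^{(1)}$, so that $A_1=a\xi$ and $A_1'=a'\xi$ for scalars $a,a'$. Given $\xi$, these scalars are i.i.d., with mean $R=\langle\xi,\mu\rangle$ and variance at most $2/b$. Hence
\[
\E S_1=\E[\sgn(a)\sgn(a')]=\E\big[\{\E(\sgn a\mid\xi)\}^2\big].
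\]
Now $\E R^2=\|\mu\|_2^2$ and $\E R^4\le3\|\mu\|_2^4$. By the Paley--Zygmund inequality, $R^2\ge\|\mu\|_2^2/4$ with probability at least $3/16$. On this event, Chebyshev's inequality and \eqref{eq:snr} give
\[
\Pb(\sgn a\ne\sgn R\mid\xi)\le2/(bR^2)\le1/4 ,
\]
so that $|\E(\sgn a\mid\xi)|\ge1/2$. Therefore $\E S_1\ge3/64$. \qed

\subsection{Proof of the Upper Bounds in Theorem~\ref{thm:disc}}
For $C$ large, either hypothesis gives $n_1\ge4K$. Let $v=\pX-\pY$, and let $\tau$ be the threshold in Proposition~\ref{prop:upper}. If $\|v\|_2<\tau$, then H\"older's inequality gives the two bounds
\[
\|v\|_p\le d^{1/p-1/2}\tau\qquad\text{and}\qquad\|v\|_p\le\|v\|_1^{2/p-1}\|v\|_2^{2-2/p}\le2\tau^{2-2/p}.
\]
Thus $\rho^\ast\le d^{1/p-1/2}\tau\wedge2\tau^{2-2/p}$. The first term gives (i), and also (ii) when $d\le N$. The second gives (ii) when $d>N$, because $(\Lambda/N)^{1-1/p}\le N^{1/p-1/2}(\Lambda/N)^{1/2}$. \qed

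\section{Upper Bounds -- Continuous}\label{app:contupper}

\subsection{Proof of Lemma~\ref{lem:bin}}
Let $u$ be the part of the expansion of $g$ with $\|\bl\|_2\le M/4$, so that $\|g-u\|_2\le(4/M)^s|g|_s$. By \eqref{eq:eig},
\[
\|\nabla u\|_2^2=\langle-\Delta u,u\rangle\le(\pi M/2)^2\|g\|_2^2 .
\]
Poincar\'e's inequality on each cube then gives $\|u-\Pi_Mu\|_2\le\|g\|_2/2$. As $I-\Pi_M$ is a contraction,
\[
\|g\|_2\le\|\Pi_Mg\|_2+\|u-\Pi_Mu\|_2+\|g-u\|_2\le\|\Pi_Mg\|_2+\tfrac12\|g\|_2+(4/M)^s|g|_s .
\]
Rearranging proves the lemma. \qed

\subsection{Proof of the Upper Bounds in Theorem~\ref{thm:cont}}
Let $g$ be the difference of the two densities, so that $|g|_s\le2r$. The labels in Section~\ref{sec:bin} take $M^d$ values, and their distributions satisfy $\|\Pi_Mg\|_2=M^{d/2}\|\pX-\pY\|_2$. By Proposition~\ref{prop:upper}, the test has level $\alpha$, and its type-II error is at most $\beta$ once $\|\Pi_Mg\|_2\ge C_0M^{\gamma d}(\Lambda/N)^{1/2}$. By Lemma~\ref{lem:bin} and the inequality $\|g\|_p\le\|g\|_2$, this holds whenever
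\[
\|g\|_p\ge2C_0M^{\gamma d}(\Lambda/N)^{1/2}+4r(4/M)^s .
\]
Since $N\ge\Lambda$, our $M$ lies between $(N/\Lambda)^{1/(2s+2\gamma d)}$ and twice this value. The right-hand side is therefore at most $C'(\Lambda/N)^{s/(2s+2\gamma d)}$. The two values of $\gamma$ give (i) and (ii). \qed

\end{document}
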